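# Limiting the Dark Matter Share of IceCube's Neutrinos with the Spectrum of the Inner Galaxy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decaying very heavy dark matter can still explain the whole diffuse neutrino flux in IceCube if its decays yield few photons, since γ-ray limits then fail and the decay spectrum can be chosen to fit. We show that existing data already test this case. The diffuse spectrum peaks near 30 TeV, and a dark matter origin would imprint this peak on the excess toward the inner Galaxy. IceCube instead measures a soft $E^{-2.83}$ spectrum there. Using an approximate likelihood calibrated on the published errors, we find that decays supply less than 59% or 75% of the 20–200 TeV flux (95% C.L.), for the two current fits of that flux. A pure dark matter origin is disfavored at 2.7σ or 2.2σ. The limit requires no mass, decay channel, γ-ray limit or normalization of the disk emission. It assumes a standard halo and disk emission no softer than $E^{-2.83}$, and we quantify both dependences.

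---

Most of the diffuse neutrino flux discovered by IceCube [1] has no identified source. Its spectrum is now known to break near 30 TeV [2]. Decay of very heavy dark matter (VHDM) was proposed early as its origin [3,4]. Murase, Laha, Ando and Ahlers [5] found three benchmark models to be marginally consistent with the diffuse γ-ray background. They also proposed a photon-independent test, a search for muon neutrinos from Virgo and M31, and concluded that it needs *IceCube-Gen2*.

Since then, *Fermi* and LHAASO data have strongly constrained photon-rich decays [6,7]. Decays into many neutrinos or through light hidden states can avoid these limits [8,9]. Fits to the neutrino spectrum constrain fixed channels [10,11], but they cannot reject a decay spectrum that matches the measured one. Arrival directions can do so in principle [4,12,13]. However, an analysis of the Galactic share of the flux left dark matter decay unconstrained [14], and the search in nearby halos has given only channel-by-channel lifetime limits [15]. We know of no channel-independent limit on the dark matter share.

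IceCube has now observed the Milky Way [16,17] and measured its spectrum in segments of the plane [18]. The idea of using such measurements to constrain dark matter is due to Refs. [19,20]. The closest work is that of Mukhopadhyay and Krnjaic [20], who passed a halo signal through IceCube's background subtraction and limited annihilation into neutrino lines. In this work we use the measured *spectral index* of the inner Galaxy. This separates the halo from the disk and gives a limit for an arbitrary decay spectrum. All numbers follow from the formulas below and low-order quadrature, without a detector simulation.

**The VHDM Scenario.—** Any set of long-lived species, with mass fractions $x_i$, enters only through

$$Q(E)=\sum_i \frac{x_i}{m_i\tau_i}\frac{dN_i}{dE},$$

where $dN_i/dE$ is the flavor-averaged $\nu+\bar\nu$ spectrum per decay. We assume that the neutrinos are produced near the decay point. The intensity per flavor is

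$$\Phi_{\rm dm}(E,\mathbf n)=\frac{1}{4\pi}\left[D(\mathbf n)\,Q(E)+\rho_{\rm dm}c\int_0^\infty\frac{dz}{H(z)}\,Q\big((1+z)E\big)\right],\tag{1}$$

where $D$ is the Galactic column density of dark matter. Columns are quoted in units of $10^{22}\ {\rm GeV\,cm^{-2}}$. We use $\Omega_m=0.315$ and $\rho_{\rm dm}c/H_0=1.74$.

Our fiducial halo is the Navarro-Frenk-White (NFW) profile of Ref. [20], with $r_s=20$ kpc, $R_\odot=8.2$ kpc and $\rho_\odot=0.4\ {\rm GeV\,cm^{-3}}$. Then $\rho_sr_s=2.012$ and $x_\odot=R_\odot/r_s=0.41$. At angle $\psi$ from the Galactic center,

$$D=\frac{\rho_sr_s}{q^2}\left\{\frac2q\left[{\rm artanh}\,\kappa+{\rm artanh}\!\left(\kappa\tan\frac{\pi-2\psi}{4}\right)\right]-1-\frac{x_\odot\cos\psi}{1+x_\odot}\right\},\tag{2}$$

with $p=x_\odot\sin\psi$, $q=\sqrt{1-p^2}$ and $\kappa=\sqrt{(1-p)/(1+p)}$. This gives $D=8.41,\ 4.42,\ 1.66$ at $\psi=10^\circ,30^\circ,90^\circ$, and a sky average $\bar D=2.16$.

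Suppose that the sky average of Eq. (1) is a fraction $f$ of the measured flux $\Phi_{\rm diff}$. Reference [2] gives two broken power laws for $\Phi_{\rm diff}$, one from starting events (MESE) and one from a combined fit (CF). Their indices are $\gamma_1$ below the break $E_b$ and $\gamma_2$ above it (Table I). We carry both fits throughout.

The hypothesis fixes $Q$, which is why no particle model is needed. Above the break, substitution in Eq. (1) gives

$$Q=\frac{4\pi f\,\Phi_{\rm diff}}{\bar D+D_{\rm EG}},\qquad D_{\rm EG}=\frac{\rho_{\rm dm}c}{H_0}\int_0^1\frac{a^{\gamma_2-1/2}\,da}{\sqrt{\Omega_m+\Omega_\Lambda a^3}}.\tag{3}$$

This solution is unique among spectra bounded by a multiple of $E^{-\gamma_2}$. On such spectra the redshift integral has norm $D_{\rm EG}$, which is smaller than $\bar D$.

The extragalactic term has a continuous slope at $E_b$. Just below the break, the index $\gamma_Q$ of $Q$ therefore satisfies $(\bar D+D_{\rm EG})\gamma_1=\bar D\gamma_Q+D_{\rm EG}\gamma_2$, or

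$$\gamma_Q=\gamma_1-\epsilon,\qquad \epsilon=(\gamma_2-\gamma_1)\,D_{\rm EG}/\bar D.\tag{4}$$

Far below the break the index tends to $\gamma_1$. We use Eq. (4) for all $E<E_b$. Setting $\epsilon=0$ instead would strengthen our limits by 3%.

**The Halo in the Inner-Galaxy Fit.—** Reference [18] fits ten years of showers with uniformly bright segments of the band $|b|<h=8^\circ$. Each segment has its own power law. We use the three-segment scheme, which has the highest significance. Its inner segment, $|l|<40^\circ$, has

$$E^2\Phi_{\rm seg}=19.1^{+5.0}_{-5.6}\times10^{-8}\left(\frac{E}{5\ {\rm TeV}}\right)^{2-\gamma_s}{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}},\qquad\gamma_s=2.83^{+0.15}_{-0.18}\tag{5}$$

per flavor. The background is taken from the data and is uniform in right ascension. The median angular uncertainty of signal events is $7^\circ$.

We first find the intensity that this fit assigns to the halo. Let $T$ be the indicator function of the segment. Let $K$ denote smoothing with the point-spread function, and $P$ averaging over right ascension. The operator $P$ is an orthogonal projector that commutes with $K$.

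The template is $(1-P)KT$, and the halo excess is $(1-P)KD\,Q/4\pi$. For a background that is nearly constant across the band, the fit projects the excess onto the template. It returns the intensity $D_{\rm eff}Q/4\pi$, where

$$D_{\rm eff}=\frac{\int d\Omega\,W\,(D-PD)}{\int d\Omega\,W\,(T-PT)},\qquad W=\frac{K^2T}{\int d\Omega\,T}.\tag{6}$$

The isotropic extragalactic term drops out.

We treat the segment as part of an infinite strip, since its neighbors are fitted simultaneously. A Gaussian point-spread function with median $7^\circ$ has width $5.95^\circ$, so $K^2$ has width $\sigma_2=8.41^\circ$. Then

$$\int d\Omega\,WT={\rm erf}\frac{\sqrt2\,h}{\sigma_2}-\frac{\sigma_2}{h\sqrt{2\pi}}\left(1-e^{-2h^2/\sigma_2^2}\right)=0.592.\tag{7}$$

A declination circle that crosses the band spends at least $16^\circ$ out of at most $360^\circ$ inside it. We therefore take $PT=0.044$, which makes the denominator of Eq. (6) equal to 0.548.

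The mean of $|b|$ under $W$ is $7.7^\circ$. The longitude average of $D$ is convex in $|b|$, so evaluating it at this latitude slightly underestimates the signal. Midpoint quadrature in longitude gives the following values, with $PD$ evaluated at the declination $\delta$ of the plane.

| $\lvert l\rvert$ | $\psi$ | $D$ | $\delta$, $PD$ for $l>0$ | $\delta$, $PD$ for $l<0$ |
|---|---|---|---|---|
| 5° | 9.2° | 8.75 | −24.6°, 2.97 | −33.2°, 3.06 |
| 15° | 16.8° | 6.44 | −15.9°, 2.60 | −41.4°, 2.87 |
| 25° | 26.1° | 4.88 | −7.1°, 2.32 | −49.0°, 2.73 |
| 35° | 35.7° | 3.87 | +1.8°, 2.08 | −55.6°, 2.64 |

The means are 5.98 for $D$ and 2.66 for $PD$, so

$$D_{\rm eff}=\frac{5.98-2.66}{0.548}=6.06.\tag{8}$$

By Eq. (3), the halo appears in the fit with about $2.15f$ times the diffuse intensity. Its excess over the 0.39 sr of the segment is $1.3\times10^{22}\ {\rm GeV\,cm^{-2}}$. This is nearly 60 times the value of $M_{\rm dm}/d^2$ for Virgo with the parameters in Eq. (2) of Ref. [5].

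**Neutrino Limits from the Inner-Galaxy Spectrum.—** Comparing two spectra by eye does not give a confidence level. We use instead the two likelihood equations that the published fit satisfies, following the standard treatment of a fit with a misspecified model [21].

Write the best-fit event density as $\mu=\mu_0+t$, where $\mu_0$ is independent of right ascension. The segment's contribution $t$ is proportional to $Ae^{-\gamma u}$, with $u=\ln(E/E_0)$. The derivatives of the log-likelihood with respect to $\ln A$ and $-\gamma$ are

$$U_k=\sum_{\rm events}u^k\,\frac t\mu-\int u^k\,t,\qquad k=0,1.\tag{9}$$

Both vanish for the observed data. We now hold the weights $u^kt/\mu$ fixed. If the true density is $\mu_0+e$, the mean of $U_k$ is $\int u^k(e-t)\,t/\mu$. For $e=t$ its variance is $\int u^{2k}t^2/\mu$.

Define

$$w(u)=\frac1I\int d\Omega\,\frac{t^2}{\mu},\qquad r(u)=\frac{\int d\Omega\;e\,t/\mu}{\int d\Omega\;t^2/\mu},\tag{10}$$

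where $I$ normalizes $w$ to unity. Brackets will denote averages over $w$. Choose the pivot energy $E_0$ so that $\langle u\rangle=0$, and put $s^2=\langle u^2\rangle$. In the Gaussian approximation, the observations $U_0=U_1=0$ become

$$\mathcal A\equiv\langle r\rangle=1\pm\sigma_A,\qquad \mathcal S\equiv\frac{\langle u\,r\rangle}{s^2}=0\pm\sigma_\gamma.\tag{11}$$

Here $\sigma_A=I^{-1/2}$ and $\sigma_\gamma=\sigma_A/s$ are the errors of the fit. Both $\mathcal A$ and $\mathcal S$ are linear in the true flux, so the halo and the disk add. For the halo, Eq. (6) gives

$$r_{\rm dm}=\frac{D_{\rm eff}\,Q}{4\pi\,\Phi_{\rm seg}}.\tag{12}$$

The effective area and the atmospheric background cancel in this ratio. They enter only through $w$.

The published errors constrain $w$. The symmetrized errors in Eq. (5) are $\sigma_\gamma=0.165$ and 27.7% on the flux at 5 TeV. The square of the latter is $\sigma_A^2+\sigma_\gamma^2\ln^2(E_0/5\ {\rm TeV})$, so

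$$s^2+\ln^2(E_0/5\ {\rm TeV})=(0.277/0.165)^2=2.82.\tag{13}$$

IceCube chose 5 TeV to lie near the center of the energies that drive its fits, and notes that the inner Galaxy is probed at higher energies than the outer [18]. We take $E_0=5$ TeV, which gives $s=1.68$. A larger pivot would strengthen the limit. The shape of $w$ is not published, so we take a Gaussian and vary this choice below.

Let $d=\ln(E_b/E_0)$. By Eqs. (3), (4) and (12), $r_{\rm dm}$ equals $r_be^{\alpha(u-d)}$ below the break and $r_be^{\beta(u-d)}$ above it, with

$$r_b=\frac{fD_{\rm eff}}{\bar D+D_{\rm EG}}\,\frac{\Phi_{\rm diff}(E_b)}{\Phi_{\rm seg}(E_b)},\qquad\alpha=\gamma_s-\gamma_1+\epsilon,\qquad\beta=\gamma_s-\gamma_2.\tag{14}$$

For Gaussian $w$, integration by parts gives $\langle ur\rangle=s^2\langle dr/du\rangle$. Hence

$$\mathcal A_{\rm dm}=r_b(P_-+P_+),\qquad\mathcal S_{\rm dm}=r_b(\alpha P_-+\beta P_+),\tag{15}$$

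$$P_-=e^{-\alpha d+\alpha^2s^2/2}\,\mathcal N\!\left(\frac ds-\alpha s\right),\qquad P_+=e^{-\beta d+\beta^2s^2/2}\,\mathcal N\!\left(\beta s-\frac ds\right),$$

where $\mathcal N$ is the standard normal distribution function. Table I lists every step. We have identified true and reconstructed energies. Smearing $r_{\rm dm}$ by 0.5 in $\ln E$ changes $\mathcal S_{\rm dm}$ by only a few percent.

*Table I. Diffuse-flux parameters [2] and the resulting halo signal.*

| | MESE | CF |
|---|---|---|
| $E^2\Phi_{\rm diff}$ at 100 TeV [$10^{-8}\,{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$] | 2.28 | 1.77 |
| $\gamma_1$, $\gamma_2$ | 1.72, 2.84 | 1.31, 2.74 |
| $E_b$ [TeV] | 33.1 | 24.5 |
| $D_{\rm EG}$, $\epsilon$ | 0.65, 0.34 | 0.68, 0.45 |
| $\Phi_{\rm diff}/\Phi_{\rm seg}$ at $E_b$ | 1.45 | 0.98 |
| $r_b/f$ | 3.13 | 2.10 |
| $d$, $\alpha$, $\beta$ | 1.89, 1.45, −0.01 | 1.59, 1.97, 0.09 |
| $P_-$, $P_+$ | 0.119, 0.129 | 0.094, 0.187 |
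| $\mathcal A_{\rm dm}/f$ | 0.78 | 0.59 |
| $\mathcal S_{\rm dm}/f$ | 0.536 | 0.425 |

Since $\mathcal A_{\rm dm}<1$, the brightness of the inner Galaxy alone sets no limit. The slope does. For $f=1$ it is displaced from the observed value by 0.4–0.5.

The disk cannot cancel this displacement unless it is soft. Suppose that the remaining emission in the segment is no softer than $E^{-\gamma_s}$, so that $r_{\rm disk}$ is nondecreasing. Because $\langle u\rangle=0$,

$$s^2\mathcal S_{\rm disk}=\big\langle u\,[r_{\rm disk}(u)-r_{\rm disk}(0)]\big\rangle\ge0,\tag{16}$$

whatever its normalization. The $\pi^0$ template, with index 2.7, and the harder KRA$_\gamma$ templates [17] are of this kind. The curved spectrum of diffuse Galactic γ rays [22] corresponds to neutrino indices 2.66 and 3.13 with a break at 16 TeV. For it, Eq. (15) gives $\mathcal S=+0.04\,r_b$, which is also positive.

A halo signal increases the variance of $U_1$, and we allow for this as follows. The weighted event rate in the segment is a baseline, at least as large as $\Phi_{\rm diff}$, plus $0.548\,\Phi_{\rm seg}\,r$. For $f=1$, let the disk fill the remaining amplitude $1-\mathcal A_{\rm dm}$. The rate then lies below the best-fit rate for $E<10$ TeV, which carries 51% of the variance. At higher energies it exceeds the best-fit rate by a factor of at most about 1.7. We therefore increase the error on $\mathcal S$ to

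$$0.165\sqrt{0.51+0.49\times1.7}\simeq0.19.$$

Equations (11), (12) and (16) now give our general result. Any decay spectrum whose flux does not exceed $\Phi_{\rm diff}$ must satisfy

$$\frac{D_{\rm eff}}{4\pi s^2}\left\langle\frac{u\,Q}{\Phi_{\rm seg}}\right\rangle<1.645\times0.19=0.31\qquad(95\%\ {\rm C.L.}).\tag{17}$$

To limit $f$, we add a 10% error on the normalization of $\Phi_{\rm diff}$ in quadrature. The condition becomes $\mathcal S_{\rm dm}<0.317$, or

$$\boxed{\,f<0.59\ \ ({\rm MESE}),\qquad f<0.75\ \ ({\rm CF})\qquad(95\%\ {\rm C.L.})\,}\tag{18}$$

The hypothesis $f=1$ is disfavored at 2.7σ and 2.2σ, respectively. About three quarters of $\mathcal S_{\rm dm}$ comes from 20–200 TeV, and only about 1% from above 1 PeV. If the dark matter share depends on energy, Eq. (18) limits its weighted mean, which is dominated by 20–200 TeV.

The limit can also be stated as a lifetime. Let $B$ be the fraction of the rest energy emitted in neutrinos above 5 TeV, so that $B/\tau_{\rm dm}=3\int_{5\,{\rm TeV}}^\infty EQ\,dE$. Equations (3) and (4) give $f\tau_{\rm dm}/B=5.6\times10^{27}$ s for MESE and $7.2\times10^{27}$ s for CF. Any decay that reproduces the shape of the diffuse spectrum thus needs

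$$\tau_{\rm dm}\gtrsim9\times10^{27}\,B\ {\rm s}.\tag{19}$$

Table II shows the effect of changing one assumption at a time. For a disk of index $\gamma_d$ we use the combination $\mathcal S-(\gamma_s-\gamma_d)\mathcal A$, to which the disk does not contribute. For the other segments we keep the assumption $\gamma_d\le2.83$. Their published normalizations, in the units of Eq. (5), and indices are $21.4^{+6.8}_{-6.1}$ and $2.76^{+0.18}_{-0.15}$ for $|l|<30^\circ$, and $15.0^{+3.9}_{-4.6}$ and $2.84^{+0.17}_{-0.18}$ for $|l|<60^\circ$.

*Table II. Upper limits on $f$ at 95% C.L.*

| Assumption | MESE | CF |
|---|---|---|
| Fiducial | 0.59 | 0.75 |
| Disk index 2.7 | 0.44 | 0.55 |
| Disk index 3.0 | 0.75 | 0.96 |
| Pivot $E_0=10$ TeV | 0.45 | 0.56 |
| Pivot $E_0=3.5$ TeV | 0.69 | 0.88 |
| Flat $w$ with the same variance | 0.51 | 0.67 |
| Median angular error 5° ($D_{\rm eff}=5.4$) | 0.67 | 0.84 |
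| Segment $\lvert l\rvert<30^\circ$ ($D_{\rm eff}=7.2$) | 0.78 | 0.98 |
| Segment $\lvert l\rvert<60^\circ$ ($D_{\rm eff}=4.5$) | 0.63 | 0.80 |
| Cored halo ($D_{\rm eff}=6.2$, $\bar D=1.94$) | 0.54 | 0.68 |
| Burkert halo ($D_{\rm eff}=4.3$, $\bar D=2.31$) | 0.89 | none |

A central cusp is not needed. The cored halo in Table II has $\rho\propto(1+r/5.26\ {\rm kpc})^{-3}$ and $\rho_\odot=0.4\ {\rm GeV\,cm^{-3}}$, similar to a fit of the *Gaia* rotation curve [23]. It gives nearly the same limit as the NFW profile.

Only a very large core removes the limit. The Burkert halo has $r_c=9.26$ kpc and $\rho_\odot=0.487\ {\rm GeV\,cm^{-3}}$ [24]. It places less than $1.3\times10^9M_\odot$ in the bulge, where dynamical modeling finds $(3.2\pm0.5)\times10^9M_\odot$ of dark matter [25].

One other published number pulls in the opposite direction. In twelve years of data, IceCube finds $62.6\pm15.3$ excess showers above 5 TeV in the window $|l|<20^\circ$, $|b|<15^\circ$. Its best-fit disk templates, whose intensity there is comparable to $\Phi_{\rm diff}$, predict 30–40 [17]. We can compare with this count only roughly.

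The halo column is about 7.3 in the window and 2.5 in the off-plane control region. The extragalactic column is about 1.0 at these lower energies, so the halo excess is about $1.5f\,\Phi_{\rm diff}$. The expected count is then about $35(1-\mathcal A_{\rm dm})+1.5\times35f$. This gives $f\approx1.1\pm0.6$ for MESE and $0.9\pm0.5$ for CF. The two samples overlap, and their covariance is not published. Treating them as independent would relax Eq. (18) to about 0.8 and 0.95.

**Summary and Discussion.—** We have tested the VHDM scenario with neutrinos alone and with data that already exist.

(1) If decays supply the diffuse flux, that flux fixes the spectrum of the Galactic halo for every mass and final state.

(2) The halo would then harden IceCube's fit to the inner Galaxy by 0.4–0.5 in spectral index. Disk emission with a standard spectrum cannot undo this.

(3) The measured index limits the dark matter share at 20–200 TeV to 59–75%. The limit covers the photon-poor models that escape *Fermi* and LHAASO. It carries out, in this energy range, a photon-independent test of the kind that Ref. [5] expected to require a next-generation detector.

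This is a 2–3σ result from an approximate likelihood, and it falls short of a definitive exclusion. Combining several unfavorable choices from Table II would allow $f=1$. A fit to the events themselves, with a halo template and the latitudes $|b|>15^\circ$ included, would remove our assumptions about $w$ and settle the mild tension with the window count.

For photon-rich channels the γ-ray limits [6,7] remain much stronger than ours. Our test has almost no sensitivity to models that explain only the PeV events. It also does not apply to decays in the early Universe [26], or to mediators that leave the Galaxy before producing neutrinos. It does extend to annihilation, with $D$ in Eq. (6) replaced by the line-of-sight integral of $\rho^2$.

**References**

[1] IceCube Collaboration, Science **342**, 1242856 (2013).
[2] IceCube Collaboration, Phys. Rev. Lett. **136**, 121002 (2026), arXiv:2507.22233, Table III.
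[3] B. Feldstein, A. Kusenko, S. Matsumoto and T. T. Yanagida, Phys. Rev. D **88**, 015004 (2013).
[4] A. Esmaili and P. D. Serpico, JCAP 11 (2013) 054.
[5] K. Murase, R. Laha, S. Ando and M. Ahlers, Phys. Rev. Lett. **115**, 071301 (2015).
[6] T. Cohen, K. Murase, N. L. Rodd, B. R. Safdi and Y. Soreq, Phys. Rev. Lett. **119**, 021102 (2017).
[7] LHAASO Collaboration, Phys. Rev. Lett. **129**, 261103 (2022).
[8] N. Hiroshima, R. Kitano, K. Kohri and K. Murase, Phys. Rev. D **97**, 023006 (2018).
[9] Z. Berezhiani, arXiv:1506.09040.
[10] IceCube Collaboration, Eur. Phys. J. C **78**, 831 (2018); JCAP 10 (2023) 003.
[11] C. A. Argüelles *et al.*, Phys. Rev. D **108**, 123021 (2023).
[12] Y. Bai, R. Lu and J. Salvado, arXiv:1311.5864; A. Esmaili, S. K. Kang and P. D. Serpico, JCAP 12 (2014) 054.
[13] A. Dekker, M. Chianese and S. Ando, JCAP 09 (2020) 007.
[14] M. Ahlers, Y. Bai, V. Barger and R. Lu, Phys. Rev. D **93**, 013009 (2016).
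[15] IceCube Collaboration, arXiv:2308.04833.
[16] IceCube Collaboration, Science **380**, 1338 (2023).
[17] IceCube Collaboration, arXiv:2607.25966.
[18] IceCube Collaboration, arXiv:2611.12220.
[19] J. Zuriaga-Puig, P. De la Torre Luque and V. Gammaldi, arXiv:2605.20117.
[20] M. Mukhopadhyay and G. Krnjaic, arXiv:2608.26258.
[21] H. White, Econometrica **50**, 1 (1982).
[22] LHAASO Collaboration, Phys. Rev. Lett. **134**, 081002 (2025).
[23] X. Ou, A.-C. Eilers, L. Necib and A. Frebel, arXiv:2303.12838.
[24] F. Nesti and P. Salucci, JCAP 07 (2013) 016.
[25] M. Portail, O. Gerhard, C. Wegg and M. Ness, arXiv:1608.07954.
[26] Y. Ema, R. Jinno and T. Moroi, Phys. Lett. B **733**, 120 (2014).
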